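# The exact law of the iterated logarithm for canonical U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giné, Kwapień, Latała and Zinn characterized the kernels of order two whose U-statistics satisfy the bounded law of the iterated logarithm (LIL). They left open the value of the lim sup and the cluster set. We determine both, in every order and for every kernel that satisfies the bounded LIL. In order two the answer is an explicit formula in the eigenvalues of the kernels $h(1\vee|h|)^{-\varepsilon}$. For Hilbert-valued kernels we determine the lim sup of the norm.

## 1. Introduction and results

Let $X_1,X_2,\dots$ be i.i.d. with law $\mu$ on $(S,\mathcal S)$. Without loss of generality $\mathcal S$ is countably generated. A *kernel* is a symmetric measurable function $h:S^d\to\mathcal V$, where $(\mathcal V,|\cdot|)$ is a real separable Hilbert space. The main case is $\mathcal V=\mathbb R$. An integrable function on $S^d$ is *canonical* if its integral in each single variable vanishes.

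For finite $A\subset\mathbb N$ and $[n]=\{1,\dots,n\}$ put
$$U_A(h)=\sum_{i_1,\dots,i_d\in A\text{ distinct}}h(X_{i_1},\dots,X_{i_d}),\qquad U_n=U_{[n]},$$
$$\mathrm{LL}\,u=\log\log(u\vee e^e),\qquad L_n=\mathrm{LL}\,n,\qquad a_n=(2nL_n)^{d/2}.$$
The *bounded LIL* is the statement that $\limsup|U_n(h)|/a_n<\infty$ a.s.

### Previous results

If $h$ is real, canonical and square integrable, the cluster set of $U_n(h)/a_n$ is $\{\int hf^{\otimes d}:\|f\|_2\le1\}$. This is due to Dehling [D] for $d=2$ and to Arcones and Giné [AG] in general.

Square integrability is not necessary [GZ]. Giné, Kwapień, Latała and Zinn [GKLZ] proved that a real kernel of order 2 satisfies the bounded LIL if and only if it is canonical, it defines a bounded operator $H$ on $L^2(\mu)$, and
$$b^2:=\limsup_{u\to\infty}\frac{\mathbb E(h^2\wedge u)}{\mathrm{LL}\,u}<\infty .$$
They showed that the lim sup is comparable to $\|H\|+b$ and that the cluster set is an interval. They identified the interval when $H$ is compact and $b=0$, and posed the general case as an open problem.

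Kwapień, Latała, Oleszkiewicz and Zinn [KLOZ] found the cluster set for special classes of kernels of order 2 and made conjectures. Adamczak and Latała characterized the bounded LIL in every order, for real kernels [AL1] and for Hilbert-valued kernels [AL2]. Their conditions imply that $h$ is canonical and
$$\mathbb E\frac{|h|^2}{(\mathrm{LL}|h|)^d}<\infty. \tag{I}$$
They record the cluster set and the exact lim sup as open problems, even for real kernels. The cluster set problem is still listed as open in [AK].

### New results

Let $\mathcal I(g)$ be the $d$-fold Wiener–Itô integral of a square integrable kernel $g$ with respect to an isonormal Gaussian process on $L^2(\mu)$. It is normalized so that $\mathbb E|\mathcal I(g)|^2=d!\,\|g\|_2^2$.

Throughout, $\ell$ denotes either $\ell(z)=|z|$ or, when $\mathcal V=\mathbb R$, $\ell(z)=z$. For $t>0$ define
$$Q_t(g)=\min\{x:\ \mathbb P(\ell(\mathcal I(g))>x)\le e^{-t}\},$$
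$$\mathcal G_t=\{g:\ g\text{ is a square integrable kernel and }\|h-g\|_1\le\exp(-e^t)\},$$
$$c_\ell(h)=\limsup_{t\to\infty}\ (2t)^{-d/2}\inf_{g\in\mathcal G_t}Q_t(g).$$
With $t=\log\log n$, the infimum is the smallest upper $(1/\log n)$-quantile of a Gaussian chaos whose kernel is within $1/n$ of $h$ in $L^1$. We write $c(h)$ when $\ell(z)=z$.

**Theorem 1.** *Let $d\ge1$ and let $h$ be a canonical kernel satisfying (I). Then*
$$\limsup_{n\to\infty}\ell(U_n(h))/a_n=c_\ell(h)\in[0,\infty]\quad\text{a.s.}$$
*If $h$ is real, the cluster set of $U_n(h)/a_n$ is almost surely $[-c(-h),c(h)]\cap\mathbb R$.*

By [AL1, AL2] the hypotheses hold for every kernel that satisfies the bounded LIL.

In order two the infimum over kernels can be removed. For $0<\varepsilon<1$ put $h_\varepsilon=h\,(1\vee|h|)^{-\varepsilon}$. Under (I) this kernel is square integrable, so it defines a Hilbert–Schmidt operator $H_\varepsilon$, with eigenvalues $\lambda_i(H_\varepsilon)$. Let
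$$\psi(s)=-\tfrac12\big(s+\log(1-s)\big)\ \ (s<1),\qquad \psi(s)=\infty\ \ (s\ge1).$$

**Theorem 2.** *If $d=2$ and $h$ is real, canonical and satisfies (I), then*
$$c(h)=\limsup_{\varepsilon\downarrow0}\ \inf_{\theta>0}\ \frac1\theta\Big(1+\frac1{\log(1/\varepsilon)}\sum_i\psi\big(\theta\lambda_i(H_\varepsilon)\big)\Big).$$

Put $\omega(s)=\psi(s)/s^2=\frac12\int_0^1\frac{r\,dr}{1-rs}$. This function is increasing on $(-\infty,1)$, and $\omega(0)=1/4$.

**Corollary 3.** *Let $h$ be a real kernel of order 2 satisfying the conditions of [GKLZ]. Let $\lambda=\sup_{\|f\|_2\le1}\langle Hf,f\rangle$, and let $[\alpha,\beta]$ be the convex hull of $0$ and the essential spectrum of $H$. With $1/0=\infty$, put*
$$\Gamma(z)=\inf_{0<\theta<1/\lambda}\big(\theta^{-1}+b^2\theta\,\omega(\theta z)\big).$$

*(a) $\Gamma(\alpha)\le c(h)\le\Gamma(\beta)$.*

*(b) If $H$ is compact, then $c(h)=\lambda+b^2/(4\lambda)$ when $b<2\lambda$, and $c(h)=b$ when $b\ge2\lambda$.*

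*(c) The cluster set is the closure of $\{\langle Hf,f\rangle:\|f\|_2\le1\}$ if and only if $b=0$. Compactness is not needed.*

Example 11 shows that both bounds in (a) can be attained. It also shows that $c(h)$ is not determined by the law of $h(X_1,X_2)$ together with the unitary equivalence class of $H$.

The new results are Theorems 1 and 2, and Corollary 3 for arbitrary kernels. I know [KLOZ] only from memory and from the accounts in [AL2, AK]. As I recall, the two-regime function in (b) appears there for special kernels. I claim no priority for that function, or for special cases of the corollary and the example.

### Method

We truncate by conditional second moments, in blocks that are dyadic in $\log\log n$, as in [GKLZ, AL1]. We then apply Lindeberg's method for multilinear forms [R, MOO]. Its errors are summable along geometric sequences; for sums, this route to the LIL goes back at least to [KK]. The main new step is Proposition 8. It says that the resulting Gaussian chaos is almost minimal in convex order among all chaoses whose kernels are $L^1$-close to $h$.

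Constants $C$ may depend on $d$, on $h$, and on parameters and test functions fixed in an argument. They never depend on $n$ or $t$. A *test function* is a smooth real function on a Hilbert space whose derivatives of each order $\ge1$ are bounded.

## 2. Gaussian polynomials

A *Gaussian polynomial* is a Hilbert-valued element of the sum of the Wiener chaoses of orders at most $d$. We use standard Gaussian analysis [J, NP]: Nelson's hypercontractivity theorem, its consequence $\|Z\|_p\le C_{p,d}\|Z\|_2$ for Gaussian polynomials, the Poincaré inequality, and Malliavin integration by parts.

**Lemma 4.** *There is $\kappa=\kappa(d)\in(0,1)$ such that the following hold for Gaussian polynomials $Z$.*

1. *If $\mathbb EZ=0$, then $\mathbb P(\ell(Z)\ge\kappa\|Z\|_2)\ge\kappa$.*
2. *$\mathbb P(\ell(Z)\ge\ell(\mathbb EZ))\ge\kappa$.*
3. *If $Z=\mathcal I(g)$, $0<\rho<1$ and $x\ge0$, then $\mathbb P(\ell(Z)\ge\rho^dx)\ge\kappa^2\,\mathbb P(\ell(Z)\ge x)^\rho$.*

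*Proof.* (1) Moment equivalence gives $\mathbb E\ell(Z)_+\ge\frac12\mathbb E|Z|\ge c_d\|Z\|_2$. Apply the Paley–Zygmund inequality to $\ell(Z)_+$.

(2) Choose a linear functional $\phi\le\ell$ with $\phi(\mathbb EZ)=\ell(\mathbb EZ)$. Apply the one-sided case of (1) to $\phi(Z-\mathbb EZ)$.

(3) Let $W$ be the underlying Gaussian process and $\widetilde W$ an independent copy. Let $Z'$ be the integral of $g$ with respect to $\rho W+\sqrt{1-\rho^2}\,\widetilde W$. Then $\mathbb E[Z'\mid W]=\rho^dZ$. Put $A=\{\ell(Z)\ge x\}$ and $A'=\{\ell(Z')\ge\rho^dx\}$. We have
$$\kappa\,\mathbb P(A)\le\mathbb P(A\cap A')\le\big(\mathbb P(A)\mathbb P(A')\big)^{1/(1+\rho)}.$$
The first inequality is (2), applied conditionally on $W$. The second follows from Hölder's inequality and Nelson's $L^{1+\rho}\to L^{1+1/\rho}$ bound. Rearranging proves (3). ∎

By (1), $Q_t(g)\ge\kappa\|g\|_2$ whenever $e^{-t}<\kappa$. In particular $c_\ell(h)\ge0$.

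## 3. Gaussian approximation with summable errors

In Sections 3 and 4, $h$ is canonical and satisfies (I). In particular $h\in L^{3/2}$, so
$$\mathbb E|h|1_{\{|h|>v\}}\le Cv^{-1/2}. \tag{1}$$

For $r:S^d\to\mathcal V$ and $I\subseteq[d]$, define
$$\sigma_I[r](x_I)=\Big(\int|r(x)|^2\,d\mu^{I^c}(x_{I^c})\Big)^{1/2},\qquad\|r\|_{I,p}=\|\sigma_I[r]\|_{L^p}.$$
Thus $\|r\|_{\emptyset,p}=\|r\|_2$ and $\|r\|_{[d],p}=\|r\|_p$. Jensen's inequality gives $\|r\|_1\le\|r\|_{I,1}$, and $\|r\|_{I,3}\le\|r\|_{J,3}$ for $I\subseteq J$.

Let $E_i$ denote integration in the $i$-th variable, and let $\pi=\prod_{i\le d}(1-E_i)$ be the projection onto canonical functions. By the inequalities of Jensen and Minkowski, each $E_i$ contracts each of these norms. Hence $\pi$ has norm at most $2^d$ for each of them.

**Lemma 5 (truncation).** *For $n\ge16$ there are bounded canonical kernels $k_n$ with $\|k_n\|_2\to0$, and canonical functions $r_{n,I}$ for $\emptyset\ne I\subseteq[d]$, such that*
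$$(2L_n)^{-d/2}h=k_n+\sum_{I\neq\emptyset}r_{n,I}, \tag{2}$$
$$\|k_n\|_{I,\infty}\le Cn^{|I|/2}\quad\text{for all }I\subseteq[d]. \tag{3}$$
*Moreover the numbers*
$$e_n:=n^{-1/2}+\sum_{I\ne\emptyset}\Big(n^{-|I|/2}\|k_n\|_{I,3}^3+n^{|I|/2}\|r_{n,I}\|_{I,1}\Big)$$
*are bounded, and are summable along $n_m=\lfloor R^m\rfloor$ for every $R>1$.*

*Proof.* For $j\ge0$ let $u_j=\exp\exp(2^{j+1})$ and $g_j=2^{-jd/2}h1_{\{|h|\le u_j\}}$. By (I),
$$\sum_j\|g_j\|_2^2=\mathbb E\Big[|h|^2\sum_{j:\,2^{j+1}\ge\mathrm{LL}|h|}2^{-jd}\Big]<\infty. \tag{4}$$
Given $n$, choose $j$ with $2^{j-1}<L_n\le2^j$. Put $\vartheta=(2^j/(2L_n))^{d/2}\le1$ and $\sigma_I=\sigma_I[g_j]$. Define
$$\Omega_n=\{x\in S^d:\ \sigma_I(x_I)\le n^{|I|/2}\text{ for all }I\ne\emptyset\},\qquad k_n=\vartheta\,\pi(g_j1_{\Omega_n}).$$
The set $\Omega_n$ is symmetric, and $\|k_n\|_2\to0$ by (4). For $I\ne\emptyset$ we have $\sigma_I[g_j1_{\Omega_n}]\le\sigma_I1_{\{\sigma_I\le n^{|I|/2}\}}$. This proves (3).

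Partition $\Omega_n^c$ into sets $\Omega_{n,I}\subseteq\{\sigma_I>n^{|I|/2}\}$ and put $r_{n,I}=\vartheta\,\pi(g_j1_{\Omega_{n,I}})$. To $r_{n,[d]}$ add the term $(2L_n)^{-d/2}\pi(h1_{\{|h|>u_j\}})$. Since $\pi h=h$, (2) holds.

We have $u_j\ge\exp((\log n)^2)$. By (1), the added term therefore contributes at most $Cn^{-1/2}$ to $e_n$. Hence
$$e_n\le Cn^{-1/2}+C\sum_{I\ne\emptyset}\mathbb E\Big[\sigma_I^2\min\Big(\frac{\sigma_I}{n^{|I|/2}},\frac{n^{|I|/2}}{\sigma_I}\Big)\Big].$$
For fixed $j$, the function $\sigma_I$ does not depend on $n$, and the sum of the minimum over $n=n_m$ is bounded by a constant depending only on $R$ and $d$. Since $\mathbb E\sigma_I^2=\|g_j\|_2^2$, the assertions about $e_n$ follow from (4). ∎

The next Rosenthal-type inequality is essentially known [GLZ]. We include the short proof.

**Lemma 6.** *Let $\zeta_1,\dots,\zeta_n$ be independent. For each $J\subseteq[n]$ with $|J|=d$, let $F_J$ be a Hilbert-valued $L^3$ function of $\zeta_J=(\zeta_i)_{i\in J}$ that is centered in each variable. Then*
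$$\mathbb E\Big|\sum_JF_J\Big|^3\le C_d\sum_{B\subseteq[n],\,|B|\le d}\mathbb E\Big(\sum_{J\supseteq B}\mathbb E\big[|F_J|^2\mid\zeta_B\big]\Big)^{3/2}.$$

*Proof.* Colour the points of $[n]$ independently and uniformly with $d$ colours. Each $J$ receives all colours with probability $d!/d^d$. By convexity we may therefore fix a colouring and assume $F_J=0$ unless $J$ has all colours.

We induct on $d$, the case $d=0$ being trivial. For $i$ of colour $d$ put $Y_i=\sum_{J\ni i}F_J$. Given the variables of the other colours, the $Y_i$ are independent and centered. Rosenthal's inequality in Hilbert space gives
$$\mathbb E\Big|\sum_iY_i\Big|^3\le C\,\mathbb E\Big(\sum_i\mathbb E_{\zeta_i}|Y_i|^2\Big)^{3/2}+C\sum_i\mathbb E|Y_i|^3.$$
To the first term apply the induction hypothesis in the Hilbert space $\bigoplus_iL^2(\mathrm{law}(\zeta_i);\mathcal V)$. This gives the sets $B$ with no point of colour $d$. To $\mathbb E|Y_i|^3$ apply it conditionally on $\zeta_i$. This gives the sets $B\ni i$. ∎

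Give $S\times[n]$ the product of $\mu$ and the uniform probability, and let $W$ be an isonormal process over this space. For $A\subseteq[n]$, let $Z_{n,A}$ be the multiple integral of $k_n(x_1,\dots,x_d)1_{A^d}(i_1,\dots,i_d)$. Put $Z_n=Z_{n,[n]}$. Then
$$Z_{n,A}\overset{\rm law}=(|A|/n)^{d/2}\,\mathcal I(k_n),\qquad Z_{n,A}=\mathbb E\big[Z_n\mid W|_{S\times A}\big]. \tag{5}$$

**Proposition 7.** *(a) For each test function $\Phi$ on $\mathcal V^2$, uniformly in $A\subseteq[n]$,*
$$\big|\mathbb E\Phi\big(U_n(h)/a_n,\,U_A(h)/a_n\big)-\mathbb E\Phi(Z_n,Z_{n,A})\big|\le Ce_n.$$
*(b) For each $\delta>0$, $\ \mathbb P\big(\max_{i\le n}|U_i(h)-U_{i-1}(h)|>3\delta a_n\big)\le Ce_n$.*

*Proof.* **Step 1: the remainder.** In $U_A(r_{n,I})$, fix the indices in the positions $I$ and condition on the corresponding variables. In the remaining sum, terms with different index sets are orthogonal. Its conditional second moment is thus at most $d!\,n^{d-|I|}\sigma_I[r_{n,I}]^2$. Summing over the at most $n^{|I|}$ choices of fixed indices gives
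$$\mathbb E|U_A(r_{n,I})|\le Cn^{(d+|I|)/2}\|r_{n,I}\|_{I,1}.$$
By (2),
$$\mathbb E\big|U_A(h)/a_n-n^{-d/2}U_A(k_n)\big|\le Ce_n. \tag{6}$$

**Step 2: third moments.** Conditional expectations of $k_n$ on products of increasing finite σ-fields generating $\mathcal S$ are canonical kernels converging to $k_n$ in $L^3$. For fixed $n$, the estimates we need pass to this limit. So we may assume that $k_n$ is a finite combination of tensor products of bounded, centered, orthonormal functions $\phi_1,\dots,\phi_q$.

Then $k_n(X_{i_1},\dots,X_{i_d})=\mathbf k(\xi_{i_1},\dots,\xi_{i_d})$, where $\mathbf k$ is a symmetric multilinear map and $\xi_i=(\phi_a(X_i))_{a\le q}$. Take $W$ independent of the $X_i$. The vectors $\gamma_i=(\sqrt n\,W(\phi_a\otimes1_{\{i\}}))_{a\le q}$ are independent and standard Gaussian. Both $\xi_i$ and $\gamma_i$ have mean zero and identity covariance.

Let each $\zeta_i$ be either $\xi_i$ or $\gamma_i$, and put $F_J=d!\,n^{-d/2}\mathbf k(\zeta_J)$. For $B\subseteq J$,
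$$\mathbb E\big[|F_J|^2\mid\zeta_B\big]=(d!)^2n^{-d}\|\mathbf k(\zeta_B,\cdot)\|_{HS}^2 .$$
Suppose $s'$ of the vectors in $\zeta_B$ are of type $\xi$. Given those vectors, $\mathbf k(\zeta_B,\cdot)$ is a Gaussian polynomial. Its second moment is $\sigma_{[s']}[k_n]^2$, evaluated at the corresponding $X_i$. Hence, whenever $|B|\le s\le d$,
$$\mathbb E\|\mathbf k(\zeta_B,\cdot)\|_{HS}^3\le C\|k_n\|_{[s'],3}^3\le C\|k_n\|_{[s],3}^3.$$

Let $\mathcal J$ be any family of $d$-sets that all contain a given index $i$. Apply Lemma 6, grouping the sets $B$ by $s=|B\cup\{i\}|$. Only $1\le s\le d$ contributes. There are at most $2n^{s-1}$ such sets $B$, and each lies in at most $n^{d-s}$ members of $\mathcal J$. Therefore
$$\mathbb E\Big|\sum_{J\in\mathcal J}F_J\Big|^3\le C\sum_{s=1}^dn^{s-1}n^{-3s/2}\|k_n\|_{[s],3}^3\le\frac{Ce_n}n. \tag{7}$$

**Step 3: replacement.** In the pair $(\sum_{J\subseteq[n]}F_J,\sum_{J\subseteq A}F_J)$, replace $\xi_i$ by $\gamma_i$, one index at a time. The pair is affine in $\zeta_i$. Expand $\Phi$ to second order around the part that does not involve $\zeta_i$. The terms of orders 0, 1 and 2 have the same expectation for both choices of $\zeta_i$. By (7), the remainders have expectation at most $Ce_n/n$ in absolute value. The total error is at most $Ce_n$.

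After all replacements we have the pair $(Z_n,Z_{n,A})$ with the integration restricted to distinct $i_1,\dots,i_d$. The restriction changes each entry by at most $C\|k_n\|_2n^{-1/2}\le Ce_n$ in $L^2$. Since $\Phi$ is Lipschitz, this and (6) prove (a).

For (b), note that $M_i=U_i(h)/a_n-n^{-d/2}U_i(k_n)$, $i\le n$, is a martingale. Doob's inequality and (6) give $\mathbb P(\max_i|M_i|>\delta)\le Ce_n$. By (7) and a union bound, the probability that some increment of $n^{-d/2}U_i(k_n)$ exceeds $\delta$ in norm is also at most $Ce_n$. ∎

**Proposition 8.** *Let $\Phi$ be a convex test function on $\mathcal V$. For every square integrable kernel $g$,*
$$\mathbb E\Phi(\mathcal I(k_n))\le\mathbb E\Phi\big((2L_n)^{-d/2}\mathcal I(g)\big)+Ce_n+Cn^{d/2}\|h-g\|_1,$$
*with $C$ independent of $g$.*

*Proof.* Let $Z=\mathcal I(k_n)$ and $\Psi=\nabla\Phi$, and let $D$ be the Malliavin derivative. Put $K(x)=\mathbb E\,D^d_x\Psi(Z)$ for $x\in S^d$. For every square integrable kernel $f$, integration by parts gives
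$$\mathbb E\langle\Psi(Z),\mathcal I(f)\rangle=\int\langle K,f\rangle\,d\mu^d .$$
By the chain rule,
$$D_x^d\Psi(Z)=\sum_{\mathcal P}\Psi^{(|\mathcal P|)}(Z)\big[D_{x_B}^{|B|}Z:\ B\in\mathcal P\big],$$
where $\mathcal P$ runs over the partitions of $[d]$.

The variable $D^{|B|}_{x_B}Z$ is a constant multiple of the $(d-|B|)$-fold integral of $k_n(x_B,\cdot)$. Its $L^d$ norm is therefore at most $C\sigma_B[k_n](x_B)$. Hölder's inequality yields
$$|K(x)|\le C\sum_{\mathcal P}\prod_{B\in\mathcal P}\sigma_B[k_n](x_B).$$
Fix $I\subseteq[d]$. The blocks of a partition are disjoint, and integrating $\sigma_B[k_n]^2$ over $x_{B\setminus I}$ gives $\sigma_{B\cap I}[k_n]^2$. So (3) implies
$$\|K\|_{I,\infty}\le C\sum_{\mathcal P}\prod_{B\in\mathcal P}n^{|B\cap I|/2}\le Cn^{|I|/2}.$$

Now take
$$f=(2L_n)^{-d/2}g-k_n=(2L_n)^{-d/2}(g-h)+\sum_{I\neq\emptyset}r_{n,I}.$$
The Cauchy–Schwarz inequality in the variables $x_{I^c}$ gives
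$$\Big|\int\langle K,f\rangle\Big|\le\|K\|_\infty\|g-h\|_1+\sum_{I\ne\emptyset}\|K\|_{I,\infty}\|r_{n,I}\|_{I,1}\le Cn^{d/2}\|g-h\|_1+Ce_n .$$
Finally, convexity gives $\mathbb E\Phi(Z+\mathcal I(f))\ge\mathbb E\Phi(Z)+\int\langle K,f\rangle$. ∎

## 4. Proof of Theorem 1

Write $U_n=U_n(h)$. By the Hewitt–Savage law, $\limsup\ell(U_n)/a_n$ is a.s. constant.

### Upper bound

Let $c_\ell(h)<x<\infty$ and $\delta>0$, and put $y=x(1+\delta)^{d/2}$. Choose a smooth, convex, nondecreasing $\varphi$ that vanishes exactly on $(-\infty,y]$ and has $\varphi'=1$ on $[y+1,\infty)$. Since $y>0$, $\Phi=\varphi\circ\ell$ is a convex test function.

For large $n$ put $t=(1+\delta)L_n$, and choose $g\in\mathcal G_t$ with $Q_t(g)\le x(2t)^{d/2}$. Then $Y=(2L_n)^{-d/2}\mathcal I(g)$ satisfies
$$\mathbb P(\ell(Y)>y)\le(\log n)^{-1-\delta}.$$
Lemma 4(1) gives $\|Y\|_2\le y/\kappa$. By Hölder's inequality with a large exponent and moment equivalence,
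$$\mathbb E\Phi(Y)\le\mathbb E|Y|1_{\{\ell(Y)>y\}}\le C(\log n)^{-1-\delta/2}.$$
Also $n^{d/2}\|h-g\|_1\le n^{d/2}\exp(-(\log n)^{1+\delta})\le Ce_n$. Propositions 7 and 8 now give
$$\mathbb E\Phi(U_n/a_n)\le C(\log n)^{-1-\delta/2}+Ce_n .$$
This is summable along $n_m=\lfloor R^m\rfloor$.

Since $(U_i)$ is a martingale, Doob's inequality gives
$$\mathbb P\Big(\max_{i\le n}\ell(U_i)\ge(y+\delta)a_n\Big)\le\frac{\mathbb E\Phi(U_n/a_n)}{\varphi(y+\delta)}.$$
By Borel–Cantelli, $\limsup\ell(U_n)/a_n\le(y+\delta)R^{d/2}$ a.s. Let $R\downarrow1$, $\delta\downarrow0$ and $x\downarrow c_\ell(h)$.

### Lower bound

By (6), $\mathbb E|U_n|/a_n\le Ce_n+C\|k_n\|_2$, which tends to zero along $n=2^m$. So the lim sup is nonnegative, and we may assume $c_\ell(h)>0$.

Fix $0<x<c_\ell(h)$, $0<\rho<1$, an integer $R\ge2$, and numbers
$$0<y_2<y_1<y<x\rho^d(1-1/R)^{d/2}.$$
Put $n_m=R^m$ and $A_m=\{n_{m-1}+1,\dots,n_m\}$.

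There are arbitrarily large $t$ such that
$$\mathbb P\big(\ell(\mathcal I(g))>x(2t)^{d/2}\big)>e^{-t}\quad\text{for every }g\in\mathcal G_t .$$
For such $t$, consider $n=n_m$ with $3e^t\le\log n\le6e^t$. By Lemma 5,
$$\|h-(2L_n)^{d/2}k_n\|_1\le CL_n^{d/2}n^{-1/2}\le n^{-1/3}\le\exp(-e^t).$$
Thus $(2L_n)^{d/2}k_n\in\mathcal G_t$. Since $L_n=t+O(1)$, Lemma 4(3) and (5) give
$$\mathbb P\big(\ell(Z_{n_m,A_m})\ge y\big)\ge\kappa^2e^{-\rho t}.$$
There are at least $3e^t/\log R-1$ such indices $m$. As $\rho<1$,
$$\sum_m\mathbb P\big(\ell(Z_{n_m,A_m})\ge y\big)=\infty. \tag{8}$$

Choose smooth functions with $1_{[y,\infty)}\le\chi_1\le1_{[y_1,\infty)}\le\chi_2\le1_{[y_2,\infty)}$. Put
$$\alpha_m=\chi_1\big(\ell(U_{A_m}(h))/a_{n_m}\big),\qquad\beta_m=\chi_2\big(\ell(U_{n_m})/a_{n_m}\big).$$
By (8) and Proposition 7(a), $\sum_m\mathbb E\alpha_m=\infty$. By (5) and Lemma 4(2), applied conditionally,
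$$\mathbb E\,\chi_1(\ell(Z_{n,A}))\,\chi_2(\ell(Z_n))\ge\kappa\,\mathbb E\,\chi_1(\ell(Z_{n,A})).$$
Proposition 7(a) turns this into $\mathbb E\alpha_m\beta_m\ge\kappa\,\mathbb E\alpha_m-Ce_{n_m}$.

We finish with a version of the argument of Baum, Katz and Stratton [BKS]. For $M\le M'$,
$$\sup_{m\ge M}\beta_m\ge\sum_{m=M}^{M'}\beta_m\,\alpha_m\prod_{l=m+1}^{M'}(1-\alpha_l),$$
because the coefficients of the $\beta_m$ are nonnegative and sum to at most 1. The variables $\alpha_l$, $l>m$, are mutually independent and independent of $(\alpha_m,\beta_m)$. Hence
$$\mathbb E\sup_{m\ge M}\beta_m\ge\kappa\Big(1-\prod_{m=M}^{M'}(1-\mathbb E\alpha_m)\Big)-C\sum_{m\ge M}e_{n_m}.$$
Let $M'\to\infty$ and then $M\to\infty$. With probability at least $\kappa$, $\beta_m>0$ infinitely often. So the constant $\limsup\ell(U_n)/a_n$ is at least $y_2$. Every positive number below $c_\ell(h)$ can serve as $y_2$, which proves the lower bound.

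### Cluster set

Let $h$ be real and $x_n=U_n/a_n$. Applying the above to $\pm h$ gives $\limsup x_n=c(h)$ and $\liminf x_n=-c(-h)$. Proposition 7(b) along $n=2^m$ and Borel–Cantelli give $(U_n-U_{n-1})/a_n\to0$ a.s. Thus $x_n=(a_{n-1}/a_n)x_{n-1}+o(1)$.

If $-c(-h)<z<c(h)$, then $x_{n-1}\le z<x_n$ infinitely often. Along these indices $z<x_n\le z+o(1)$, so $z$ is a cluster point. ∎

## 5. Proof of Theorem 2

Now $d=2$, $\mathcal V=\mathbb R$ and $\ell(z)=z$. For a square integrable kernel $g$, write $G$ for its operator and $\lambda_i$ for the eigenvalues. Then $\mathcal I(g)=\sum_i\lambda_i(\gamma_i^2-1)$ with independent standard normal $\gamma_i$. Put
$$\Lambda(G)=\sum_i\psi(\lambda_i)=\log\mathbb Ee^{\mathcal I(g)/2},\qquad N_t(G)=\inf_{\theta>0}\frac{t+\Lambda(\theta G)}\theta .$$
The right side in Theorem 2 is $c^*:=\limsup_{t\to\infty}N_t(H_{e^{-t}})/t$.

We use the following elementary properties.

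- $\Lambda$ is nonnegative and convex, with $\Lambda(0)=0$. Hence $\Lambda(\theta G)/\theta$ is nondecreasing in $\theta$, and $N_t$ is subadditive.
- $N_t$ is nondecreasing in $t$, and $N_t/t$ is nonincreasing.
- $N_t(G)\le3t\|g\|_2$ for $t\ge1$. To see this, take $\theta=1/(2\|g\|_2)$.
- $\Lambda(T^*GT)\le\Lambda(G)$ for every contraction $T$. Indeed, by the min–max principle, the ordered positive eigenvalues and the ordered negative eigenvalues both move towards zero.

**Lemma 9.** *Let $\delta>0$. For all large $s$, uniformly in $g$,*
$$2N_s(G)/(1+\delta)\le Q_s(g)\le2N_s(G).$$

*Proof.* The upper bound is Chernoff's inequality. For the lower bound let $G\ne0$ and $t\ge1$. Put $f(\theta)=\Lambda(\theta G)$ and $v_i=\theta\lambda_i/(1-\theta\lambda_i)$. On the interval where $f$ is finite,
$$\theta f'(\theta)-f(\theta)=\tfrac12\sum_i\big(v_i-\log(1+v_i)\big).$$
This increases continuously from $0$ to $\infty$. Choose $\theta$ where it equals $t$. Then $f'(\theta)=(t+f(\theta))/\theta\ge N_t(G)$. Since $v-\log(1+v)$ dominates a constant multiple of $\min(v^2,|v|)$, we have $\sum v_i^2\le Ct^2$.

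Let $d\widetilde{\mathbb P}=e^{\theta\mathcal I(g)/2-f(\theta)}d\mathbb P$. Under $\widetilde{\mathbb P}$ the variables $\eta_i=\gamma_i/\sqrt{1+v_i}$ are independent and standard normal. Moreover
$$V:=\theta\big(\mathcal I(g)/2-f'(\theta)\big)=\tfrac12\sum_iv_i(\eta_i^2-1),\qquad d\mathbb P=e^{-t-V}d\widetilde{\mathbb P}.$$
Put $p=\widetilde{\mathbb P}(0\le V\le1)$, and suppose $p\le\kappa/2$. By Lemma 4(2) applied to $\pm V$, the variable $\min(V_+,1)$ equals 0 with probability at least $\kappa$ and equals 1 with probability at least $\kappa/2$. The Poincaré inequality gives
$$\frac{\kappa^2}2\le\widetilde{\mathrm{Var}}\big(\min(V_+,1)\big)\le\widetilde{\mathbb E}\Big[1_{\{0\le V\le1\}}\sum_iv_i^2\eta_i^2\Big]\le\sqrt{3p}\sum_iv_i^2 .$$
So in all cases $p\ge C^{-1}t^{-4}$. Hence
$$\mathbb P\big(\mathcal I(g)\ge2N_t(G)\big)\ge C^{-1}t^{-4}e^{-t-1}.$$
For $t=s/(1+\delta)$ and large $s$, this exceeds $e^{-s}$. Therefore $Q_s(g)\ge2N_t(G)\ge2N_s(G)/(1+\delta)$. ∎

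Consequently
$$c(h)=\limsup_{t\to\infty}\ \inf_{g\in\mathcal G_t}N_t(G)/t. \tag{9}$$
Condition (I), together with the bound $(1\vee z)^{-\varepsilon}\mathrm{LL}\,z\le1+\log(1/\varepsilon)$, gives
$$\|h1_{\{|h|\le v\}}\|_2\le C\,\mathrm{LL}\,v,\qquad\|h_\varepsilon\|_2\le C\big(1+\log(1/\varepsilon)\big). \tag{10}$$

The next lemma explains the choice of $h_\varepsilon$. Up to a small error, this nonlinear damping acts on the operator by a contraction on each side.

**Lemma 10.** *Fix $\delta>0$ and $C_0<\infty$. Let $t$ be large and $\varepsilon=e^{-t}$. Let $g\in\mathcal G_{(1+\delta)t}$ satisfy $\|g\|_2\le C_0t$. Then $H_\varepsilon=TGT+\Delta$, where $T$ is a self-adjoint contraction and*
$$\|\Delta\|_{\rm op}\le Ct^{-4},\qquad\operatorname{Tr}(H_\varepsilon\Delta)\le Ct^{-3}.$$

*Proof.* The map $z\mapsto z(1\vee|z|)^{-\varepsilon}$ is odd, increasing and 1-Lipschitz. Let $g_\varepsilon$ be its composition with $g$, and put $v=\exp(e^{(1+\delta)t}/2)$. Splitting according to whether $|h|\vee|g|\le v$, we get
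$$\|h_\varepsilon-g_\varepsilon\|_2^2\le2v\|h-g\|_1+4v^{-\varepsilon}\big(\|h_{\varepsilon/2}\|_2^2+\|g\|_2^2\big)\le Ct^{-8}. \tag{11}$$
Here we used (10) and $v^{-\varepsilon}=\exp(-e^{\delta t}/2)$.

Put
$$F(x)=1+\int g(x,y)^2\,d\mu(y),\qquad w(x,y)=\sqrt{F(x)F(y)},\qquad M=t^6.$$
Let $T$ be multiplication by $F^{-\varepsilon/2}$. Then $\Delta$ has kernel $(h_\varepsilon-g_\varepsilon)+r$, where
$$r=g\big((1\vee|g|)^{-\varepsilon}-w^{-\varepsilon}\big),\qquad |r|\le|g|.$$
Let $r_1,r_2,r_3$ be the restrictions of $r$ to the following three regions.

1. On $\{|g|<w/M\}$ we get $\|r_1\|_2\le\|w\|_2/M=(1+\|g\|_2^2)/M\le Ct^{-4}$.
2. On $\{w/M\le|g|\le Mw\}$ we have $|\log(1\vee|g|)-\log w|\le\log M$. So $\|r_2\|_2\le\varepsilon(\log M)\|g\|_2\le Ct^{-4}$.
3. On $\{|g|>Mw\}$ we have $g_\varepsilon r_3\le0$. Also
$$\int|r_3(x,y)|\sqrt{F(y)}\,d\mu(y)\le\int\frac{g(x,y)^2}{M\sqrt{F(x)}}\,d\mu(y)\le\frac{\sqrt{F(x)}}M .$$
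By Schur's test, the operator with kernel $r_3$ has norm at most $1/M$.

These bounds and (11) give the estimate for $\|\Delta\|_{\rm op}$. Using $g_\varepsilon r_3\le0$, we also get
$$\operatorname{Tr}(H_\varepsilon\Delta)\le\|h_\varepsilon\|_2\,\|h_\varepsilon-g_\varepsilon+r_1+r_2\|_2+\|h_\varepsilon-g_\varepsilon\|_2\|r_3\|_2\le Ct^{-3}.\qquad∎$$

**Proof that $c(h)\le c^*$.** Let $s=(1+\delta)t$, $\varepsilon=e^{-s}$ and $v=\exp(3e^t)$. Put $g=h1_{\{|h|\le v\}}+h_\varepsilon1_{\{|h|>v\}}$. By (1), $g\in\mathcal G_t$ for large $t$. By (10),
$$\|g-h_\varepsilon\|_2\le\varepsilon(\log v)\|h1_{\{|h|\le v\}}\|_2\le Cte^{-\delta t}.$$
Hence $N_t(G)\le N_s(H_\varepsilon)+o(1)$. By (9), $c(h)\le(1+\delta)c^*$. Let $\delta\downarrow0$.

**Proof that $c^*\le c(h)$.** Assume $c(h)<\infty$. Let $0<\delta<1$, $s=(1+\delta)t$ and $\varepsilon=e^{-t}$. For large $t$, (9) provides $g\in\mathcal G_s$ with $N_s(G)\le(c(h)+\delta)s$. Since $\kappa\|g\|_2\le Q_s(g)\le2N_s(G)$, Lemma 10 applies.

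Choose $\theta\le t$ with
$$(t+\Lambda(\theta G))/\theta\le N_t(G)+2.$$
This is possible because replacing $\theta$ by $\theta\wedge t$ increases the left side by at most 1.

Put $\tau=(1-\delta)\theta$. Finiteness of $\Lambda(\theta G)$ gives $\tau TGT\le1-\delta$ as operators. Hence $\tau H_\varepsilon\le1-\delta/2$ for large $t$. The gradient of $\Lambda$ at $\tau H_\varepsilon$ is $\psi'(\tau H_\varepsilon)$, where
$$\psi'(z)=\frac z2+\frac{z^2}{2(1-z)}.$$
By convexity, Lemma 10, (10) and $\tau\le t$,
$$\Lambda(\tau H_\varepsilon)-\Lambda(\tau TGT)\le\tau\operatorname{Tr}\big(\psi'(\tau H_\varepsilon)\Delta\big)\le\frac{\tau^2}2\operatorname{Tr}(H_\varepsilon\Delta)+\frac{\tau^3}\delta\|h_\varepsilon\|_2^2\|\Delta\|_{\rm op}\le C\tau .$$
Since $\Lambda(\tau TGT)\le\Lambda(\theta G)$, it follows that
$$N_t(H_\varepsilon)\le\frac{N_t(G)+2}{1-\delta}+C\le\frac{1+\delta}{1-\delta}\,(c(h)+\delta)\,t+C.$$
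Divide by $t$, let $t\to\infty$, and then let $\delta\downarrow0$. This proves Theorem 2. ∎

## 6. Proof of Corollary 3, and an example

Let $h$ satisfy the conditions of [GKLZ], and write $\varepsilon=e^{-t}$.

**Step 1: the spectrum of $H_\varepsilon$.** Put $v=\exp(13e^{2t})$ and
$$S_t=\Big\{x:\int|h(x,y)|1_{\{|h(x,y)|>v\}}\,d\mu(y)\le v^{-1/4}\Big\},\qquad g=h\,1_{\{|h|\le v\}}1_{S_t\times S_t}.$$
By (1), $\mu(S_t^c)\le Cv^{-1/4}$. Hölder's inequality then gives $\|h-g\|_1\le Cv^{-1/12}$, so $g\in\mathcal G_{2t}$ for large $t$. By (10), $\|g\|_2\le Ct$.

Let $P$ be multiplication by $1_{S_t}$. Schur's test gives $\|G-PHP\|_{\rm op}\le v^{-1/4}$. By Lemma 10 there are contractions $T_t$ with
$$\|H_\varepsilon-T_t^*HT_t\|_{\rm op}\to0. \tag{12}$$
For bounded $f$, dominated convergence gives $\langle H_\varepsilon f,f\rangle\to\langle Hf,f\rangle$. Together with (12), this yields
$$\sup_{\|f\|_2\le1}\langle H_\varepsilon f,f\rangle\to\lambda. \tag{13}$$

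Fix $\eta>0$. The spectral subspace of $H$ for the complement of $[\alpha-\eta/2,\beta+\eta/2]$ has finite dimension. By (12) and the min–max principle, only boundedly many eigenvalues of $H_\varepsilon$ lie outside $[\alpha-\eta,\beta+\eta]$, and these stay bounded. So for fixed $0<\theta<1/\lambda$ and small $\eta$, (13) and the monotonicity of $\omega$ give
$$\theta^2\omega(\theta(\alpha-\eta))\|h_\varepsilon\|_2^2-O(1)\le\Lambda(\theta H_\varepsilon)\le\theta^2\omega(\theta(\beta+\eta))\|h_\varepsilon\|_2^2+O(1). \tag{14}$$

**Step 2: $\limsup_t\|h_\varepsilon\|_2^2/t=b^2$.** Let $V(u)=\mathbb Eh^21_{\{|h|\le u\}}$. We have $V(u)\le\mathbb E(h^2\wedge u^2)$ and $\mathbb E(h^2\wedge u)\le V(u)+\mathbb E|h|$. So $\limsup V(u)/\mathrm{LL}\,u=b^2$. The identity
$$\|h_\varepsilon\|_2^2=\int_0^\infty e^{-z}\,V\big(e^{z/(2\varepsilon)}\big)\,dz$$
gives the upper bound. For the lower bound take $t=(1+\delta)\mathrm{LL}\,u$. Then $\|h_\varepsilon\|_2^2\ge u^{-2\varepsilon}V(u)=(1-o(1))V(u)$, and we let $\delta\downarrow0$.

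**Step 3: exchanging limit and infimum.** For a function $m\ge0$ on $(0,1/\lambda)$, put $\gamma(m)=\inf_{0<\theta<1/\lambda}(1+m(\theta))/\theta$. We claim the following.

- (A) If $\limsup_t\Lambda(\theta H_\varepsilon)/t\le m(\theta)$ for all $\theta$, then $c(h)\le\gamma(m)$.
- (B) If along one sequence $t\to\infty$ we have $\liminf\Lambda(\theta H_\varepsilon)/t\ge m(\theta)$ for all $\theta$, then $c(h)\ge\gamma(m)$.

Claim (A) is immediate from Theorem 2.

For (B), choose $\theta_t$ attaining $N_t(H_\varepsilon)$ to within 1. By (13) we may pass to a subsequence with $\theta_t\to\theta_*\in[0,1/\lambda]$. If $\theta_*=0$, then $N_t(H_\varepsilon)/t\to\infty$ and (B) holds. Otherwise, for each $\theta<\theta_*$, the monotonicity of $\Lambda(\theta H_\varepsilon)/\theta$ gives
$$c(h)\ge\frac1{\theta_*}+\frac{m(\theta)}\theta\ge\gamma(m)-\Big(\frac1\theta-\frac1{\theta_*}\Big).$$
Letting $\theta\uparrow\theta_*$ proves (B).

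**Conclusion.** Part (a) follows from (14), Step 2, (A) and (B), on letting $\eta\downarrow0$ for each fixed $\theta$.

If $H$ is compact, then $\alpha=\beta=0$. So $c(h)=\inf_{0<\theta<1/\lambda}(1/\theta+b^2\theta/4)$, which is (b).

If $b=0$, part (a) gives $c(h)=\lambda$, and the same argument applies to $-h$. If $b>0$, then $\Gamma(\alpha)>\lambda$, because $\theta\omega(\theta\alpha)$ is positive and nondecreasing in $\theta$. With Theorem 1 this proves (c). ∎

**Example 11.** We use kernels of the type introduced in [GKLZ, Section 5]. On $[0,1]$ with Lebesgue measure, take centered functions $\chi_i$ with values in $\{0,\pm1\}$ and disjoint supports of measures $m_i=\exp(-e^i)$, $i\ge1$. Take signs $s_i$ such that both signs occur infinitely often and $+1$ has density $p\in[0,1]$. Put
$$h(x,y)=\sum_is_i\,m_i^{-1}\chi_i(x)\chi_i(y).$$
The law of $h(X_1,X_2)$ does not depend on the signs, and $b=1$. The operator $H$ has eigenvalues $1,-1,0$, each of infinite multiplicity. So all these operators are unitarily equivalent.

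The nonzero eigenvalues of $H_\varepsilon$ are $s_i\exp(-e^{i-t})$. Hence $\Lambda(\theta H_\varepsilon)/t\to p\psi(\theta)+(1-p)\psi(-\theta)$ for $0<\theta<1$. By Step 3,
$$c(h)=\inf_{0<\theta<1}\frac{1+p\,\psi(\theta)+(1-p)\,\psi(-\theta)}\theta .$$
For $p=0$ this is $\Gamma(-1)=(3-\log2)/2\approx1.15$. For $p=1$ it is $\Gamma(1)\approx1.75$, the positive root of $2c-\log(1+2c)=2$.
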